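\documentclass{llncs}
\usepackage{amsmath, amssymb, times}
\usepackage{geometry}

\newtheorem{prob}{Problem}
\newcommand{\dtime}{d_{\mathrm{time}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Solve}{\textsc{Solve}}

\title{Locating a Moving Walkway by Sampling Rows and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
A moving walkway joins two points of the plane and is traversed at speed $v>1$, while all other travel is done at unit speed. Cardinal, Collette, Hurtado, Langerman and Palop proved that a horizontal walkway minimizing the travel time diameter of $n$ points can be found in $O(n\log n)$ expected time. Their proof combines Chan's technique for implicit quasiconvex programs with a persistent data structure for intersections of disks. We give a simpler proof that needs neither. The constraints form an $n\times n$ table, which we shrink by applying Clarkson's sampling step to its rows and then to its columns. The violated rows and columns are found by a sweep over a search tree of fixed shape. The only theorem used without proof is Helly's. We also give a short proof of the linear time bound for walkways on a line.
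\end{abstract}

\section{Introduction}

In a transportation facility location problem, one places a fast connection so as to shorten the trips between given points. Cardinal, Collette, Hurtado, Langerman and Palop~\cite{walkways} studied the case of a {\em moving walkway}, a segment that can be entered and left only at its endpoints. The goal is to minimize the {\em travel time diameter}, the duration of the longest trip. Their main theorem states that an optimal horizontal walkway for $n$ points in the plane can be found in $O(n\log n)$ expected time. Their approximation algorithm for arbitrary orientations is built on it.

The difficulty is that every pair of points is a constraint. The proof in~\cite{walkways} handles these constraints with Chan's theorem on implicit programs~\cite{Chan,CHJ}, which runs an LP-type algorithm recursively on bundles of constraints. The decision procedure it requires splits the points into two classes and computes the Euclidean diameter of each. It then maintains the boundary of an intersection of disks in two balanced trees, and makes these trees persistent.\\

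We replace both halves of that proof, using one observation for each. First, the constraints form a table with a row for each source and a column for each destination. If a whole row, or a whole column, is treated as one constraint, ordinary random sampling reduces both sides of the table to $O(\sqrt n)$. No separate LP-type algorithm is needed. Second, a horizontal walkway never helps with vertical displacement, so the diameter is at least the height of the point set. Circles of such a radius can be replaced by their right halves, which are graphs of functions over a common interval. Any two of these functions have a monotone difference, and their minimum can be queried without constructing any boundary or intersection point.\\

Section~\ref{sec:roa} describes the sampling procedure, and section~\ref{sec:2D} derives the main theorem from it. Section~\ref{sec:1D}, which is independent of the others, shortens the proof of the linear time bound of~\cite{walkways} for points on a line.

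\paragraph{Related works.}
We know of no proof of the main theorem other than that of Cardinal et al. Our comparisons refer to~\cite{walkways}; a journal version appeared as~\cite{journal}. We keep three of their ideas: trips can be oriented from left to right, the oriented constraints are quasiconvex, and sources should be sorted by distance to the entrance. Highways, which may be entered anywhere, are treated by Ahn et al.~\cite{highways}.

Our tools are known, and we prove what we need of them. The sampling step is Clarkson's~\cite{Clarkson}, analyzed as in the sampling lemma of G\"artner and Welzl~\cite{GW}. The closest precedent for applying it alternately to two sets is the algorithm of Barba and Mulzer~\cite{BM}, which alternates between points and halfspaces to test two polytopes for intersection, also as an alternative to Chan's technique. The use of Helly's theorem to bound the basis size of a quasiconvex program is due to Amenta, Bern and Eppstein~\cite{ABE}. Viewing congruent arcs as pseudo-lines is standard (see for instance~\cite{ACHM}), and the search tree we use is the Li Chao tree~\cite{Li}. Our contribution is the reduction of the walkway problem to these elementary steps.

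\section{Randomized optimization algorithms}
\label{sec:roa}

Let $P$ be a set of $n$ elements, and consider a totally ordered set of {\em candidates}. Each ordered pair $(s,t)\in P\times P$ is a constraint, with {\em row} $s$ and {\em column} $t$, which a candidate either satisfies or violates. We assume that for every nonempty $E\subseteq P\times P$ there is a smallest candidate $\opt(E)$ satisfying all pairs of $E$. Adding pairs to $E$ cannot decrease $\opt(E)$.

\begin{lemma}\label{sampling}
Suppose that the following conditions hold for some constant $k$.
\begin{enumerate}
\item[(A)] Every nonempty $E$ has a subset $E'$ of at most $k$ pairs with $\opt(E')=\opt(E)$.
\item[(B)] If $|E|=O(1)$, then $\opt(E)$ can be computed in $O(1)$ time.
\item[(C)] Given a candidate and sets $S,T\subseteq P$ of size at most $m$, the rows and the columns of $S\times T$ that contain a violated pair can be listed in $O(m\log m)$ time.
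\end{enumerate}
Then $\opt(P\times P)$ can be computed in $O(n\log n)$ expected time.
\end{lemma}

\begin{proof}
Let $c=2k^2+2$. We describe a procedure $\Solve(S,T)$ returning $\opt(S\times T)$. Let $m=\max\{|S|,|T|\}$. If $m\leq 4c^2$, we use (B). Otherwise we sample from the larger side, say $S$; the other case is the same with rows and columns exchanged. Starting with $W=\emptyset$, we repeat the following round.
\begin{enumerate}
\item Draw $r=\lceil\sqrt m\,\rceil$ rows $s_1,\ldots,s_r$ from $S$, uniformly and independently, and compute $z=\Solve(W\cup\{s_1,\ldots,s_r\},T)$.
\item List the set $V$ of rows of $S\times T$ in which $z$ violates a pair. If $V=\emptyset$, return $z$.
\item If $|V|\leq 2k\sqrt m$, add $V$ to $W$.
\end{enumerate}

{\em Correctness.} We use induction on $|S|+|T|$, and write $\opt(R)$ for $\opt(R\times T)$. We always have $z\leq\opt(S)$, with equality if $V=\emptyset$. By (A), there is a set $B\subseteq S$ of at most $k$ rows with $\opt(B)=\opt(S)$. If $V$ misses $B$, then $z\geq\opt(B)=\opt(S)$, so that $z=\opt(S)$ and $V=\emptyset$. Since $V$ is disjoint from $W$, each enlargement of $W$ therefore adds a new row of $B$. Hence $W$ is enlarged at most $k$ times, and every recursive call has at most $r+2k^2\sqrt m\leq c\sqrt m\leq m/2$ rows.

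{\em Number of rounds.} Fix $W$, and imagine one more draw $s_{r+1}$. Call a draw {\em essential} if omitting it changes $\opt(W\cup\{s_1,\ldots,s_{r+1}\})$. By (A), at most $k$ draws are essential. By symmetry, the last one is essential with probability at most $k/(r+1)$. It is essential whenever $s_{r+1}\in V$, so the expected size of $V$ is at most $km/(r+1)\leq k\sqrt m$. By Markov's inequality, each round returns or enlarges $W$ with probability at least $1/2$, whatever happened before. The expected number of rounds is thus at most $2k+2$.

{\em Running time.} Let $\tau(m)$ be the largest expected time of a call with $|S|,|T|\leq m$. Each of its recursive calls has one side of size at most $c\sqrt m$. If the other side is larger than $c\sqrt m$, then the next level of the recursion samples from that side and reduces it to at most $c\sqrt m$ as well. Together with (C), this gives
$$
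\tau(m)\leq (2k+2)^2\,\tau(c\sqrt m)+O(m\log m).
$$
For large $m$ we have $(2k+2)^2c\sqrt m\leq m/2$, and $\tau(m)=O(m\log m)$ follows by induction.
\qed\end{proof}

\begin{remark}
Lemma~\ref{sampling} is less general than Chan's theorem. It needs a table of constraints, and a list of violated rows and columns rather than a yes-or-no answer. For walkways, both are available at no extra cost.
\end{remark}

\section{Moving walkways in the plane}
\label{sec:2D}

We write $p_x,p_y$ for the coordinates of a point $p$, and $d$ for the Euclidean distance. Given a walkway with endpoints $a,b$ and speed $v$, the trip from $s$ to $t$ that enters at $a$ and leaves at $b$ takes time
$$
w(s,t)=d(s,a)+\frac1v\,d(a,b)+d(b,t).
$$
Travelers may walk directly or ride in either direction, so the travel time is
$$
\dtime(s,t,a,b)=\min\{d(s,t),\,w(s,t),\,w(t,s)\}.
$$

\begin{prob}\label{horizontal}
For a set $P$ of $n$ points in the plane and a speed $v>1$, find points $a,b$ with $a_y=b_y$ that minimize the travel time diameter $\max_{s,t\in P}\dtime(s,t,a,b)$.
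\end{prob}

The model of computation is that of~\cite{walkways}: a real RAM in which subproblems of constant size are solved in constant time. This provides condition (B). It remains to define the table and to verify (A) and (C). No general position is assumed.

\subsection{Source-destination pairs as constraints}

Let $Q$ be the axis-parallel bounding box of $P$, and let $H$ be its height. With a horizontal walkway, all vertical displacement is done on foot, so the travel time diameter is at least $H$. Moving every point of the plane to its nearest point in $Q$ fixes $P$, increases no distance, and keeps a walkway horizontal. We may therefore choose the walkway in
$$
\Omega=\{(a,b)\in Q\times Q : a_y=b_y,\ a_x\leq b_x\},
$$
which is a compact convex subset of $\mathbb R^3$ in the coordinates $(a_x,b_x,a_y)$.

A {\em candidate} is a triple $(\delta,a,b)$ with $\delta\geq H$ and $(a,b)\in\Omega$. Candidates are ordered lexicographically by $(\delta,a_x,b_x,a_y)$. A candidate {\em violates} the ordered pair $(s,t)$ if both of the following hold:
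\begin{gather}
s_x<t_x \quad\text{and}\quad d(s,t)>\delta, \label{far}\\
w(s,t)>\delta. \label{slow}
\end{gather}

\begin{lemma}\label{table}
A candidate $(\delta,a,b)$ violates no pair of $P\times P$ if and only if the travel time diameter for the walkway $a,b$ is at most $\delta$.
\end{lemma}

\begin{proof}
Suppose that $\dtime(s,t,a,b)>\delta$. Then $d(s,t)>\delta\geq H$, so $s_x\neq t_x$. If we name the points so that $s_x<t_x$, the pair $(s,t)$ is violated.

Conversely, suppose that $(s,t)$ is violated but $\dtime(s,t,a,b)\leq\delta$. Then $w(t,s)\leq\delta$, hence $d(s,b)+d(a,t)<d(s,t)$. The triangle inequality gives $d(s,b)<d(s,a)$ and $d(a,t)<d(b,t)$. Therefore $s_x>(a_x+b_x)/2>t_x$, which contradicts~\eqref{far}.
\qed\end{proof}

We recall Helly's theorem in $\mathbb R^3$: if finitely many convex sets have no common point, then some subfamily of at most four of them has no common point.

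\begin{lemma}\label{basis}
For every nonempty $E\subseteq P\times P$, the candidate $\opt(E)$ exists. Condition (A) holds with $k=8$.
\end{lemma}

\begin{proof}
The candidates satisfying $E$ form a closed set, which contains those whose $\delta$ is the Euclidean diameter of $P$. By compactness, this set has a lexicographic minimum $(\delta^*,\omega^*)$, with $\omega^*\in\Omega$.

For a pair $e=(s,t)$, let $K_e(\delta)$ be the set of $\omega\in\Omega$ such that $(\delta,\omega)$ satisfies $e$. If~\eqref{far} fails, this set is $\Omega$. Otherwise it is a sublevel set of $w(s,t)$, which is a convex function of $(a,b)$. So $K_e(\delta)$ is convex, and it grows with $\delta$.

Among the nonempty subsets of $E$ with at most four pairs, choose $E_1$ maximizing the first coordinate $\delta_1$ of $\opt(E_1)$. Any four of the sets $K_e(\delta_1)$, $e\in E$, have a common point. Hence all of them do, and $\delta_1=\delta^*$. Next, the convex sets $\{\omega\in K_e(\delta^*):\omega<_{\mathrm{lex}}\omega^*\}$, $e\in E$, have no common point. The same is then true for a set $E_2\subseteq E$ of at most four pairs. It follows that $\opt(E_1\cup E_2)=(\delta^*,\omega^*)$.
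\qed\end{proof}

\subsection{Testing the travel time diameter}

\begin{lemma}\label{test}
Condition (C) holds.
\end{lemma}

\begin{proof}
We list the columns $t\in T$ that contain a violated pair. The rows are listed in the same way, after reflecting the plane in a vertical line and exchanging $(S,a)$ with $(T,b)$.

Since $\delta\geq H$, for each $s\in S$ the function
$$
\varphi_s(h)=s_x+\sqrt{\delta^2-(h-s_y)^2}
$$
is defined on the whole vertical range of $Q$, and~\eqref{far} is equivalent to $\varphi_s(t_y)<t_x$. These functions are translates of one concave function. Hence $\varphi_s-\varphi_{s'}$ is nonincreasing whenever $s_y\leq s'_y$.

Sort $S$ by decreasing distance to $a$, and visit the points $t\in T$ by increasing distance to $b$. The points $s$ for which~\eqref{slow} holds form a prefix of $S$, and this prefix only grows. We insert $\varphi_s$ in a collection when $s$ enters the prefix. We report $t$ exactly when some function in the current collection is smaller than $t_x$ at $t_y$.

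To store the collection, build a balanced search tree whose keys are the distinct values $t_y$, $t\in T$. Its shape never changes, and each node holds at most one function. A new function starts at the root, and stays at the first empty node it reaches. At an occupied node, the two functions are compared at the key of the node, and the smaller one stays, with ties broken arbitrarily. Their difference is monotone, in a known direction. So the other function is no smaller than the one that stays, both at the key and on one whole side of it. It moves on to the child on the opposite side, or is discarded if that child does not exist.

Consider the path from the root to a key $h$. A function leaves this path, or is discarded from it, only when a function that is no larger at $h$ stays on it. Thus the minimum of the collection at $h$ is always attained on this path. Each insertion and each query visits $O(\log m)$ nodes, for a total time of $O(m\log m)$.
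\qed\end{proof}

\subsection{Minimum travel time diameter location}

\begin{theorem}[Cardinal et al.~\cite{walkways}]\label{main}
There is a randomized algorithm that always solves Problem~\ref{horizontal} exactly and runs in $O(n\log n)$ expected time.
\end{theorem}

\begin{proof}
By Lemma~\ref{table} and the choice of candidates, $\opt(P\times P)$ consists of the minimum travel time diameter and a walkway attaining it. By Lemmas~\ref{basis} and~\ref{test}, we can compute it with Lemma~\ref{sampling}.
\qed\end{proof}

\begin{remark}
The $(1+\varepsilon)$-approximation of~\cite{walkways} for arbitrary orientations consists of $O(v/\varepsilon)$ calls to Theorem~\ref{main} on rotated copies of $P$. It can use the algorithm above without change.
\end{remark}

\section{Moving walkways on a line}
\label{sec:1D}

On a line, a walkway is an interval $[a,b]$, and the travel time between $p\leq q$ is $\min\{q-p,\ |p-a|+(b-a)/v+|q-b|\}$. The algorithm below is essentially that of~\cite{walkways}. We obtain its correctness from one inequality, without classifying the pairs that use the walkway.

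\begin{theorem}[Cardinal et al.~\cite{walkways}]
For a set $P$ of $n$ real numbers, a walkway of minimum travel time diameter can be found in $O(n)$ deterministic time.
\end{theorem}

\begin{proof}
We may assume that $\min P=0$ and $\max P=1$. Let $\lambda=1/v$, and for $r,s\in P$ define
\begin{align*}
U(r,s)&=\lambda+(1-\lambda)(r+1-s)/2,\\
D(r,s)&=\max\big(\{U(r,s)\}\cup\{p: p\in P,\ p<s\}\cup\{1-p: p\in P,\ p>r\}\big).
\end{align*}
The walkway $[r/2,(1+s)/2]$ has diameter at most $D(r,s)$. Indeed, a pair $p\leq q$ with $p\leq r$ and $q\geq s$ can ride it in total time at most $U(r,s)$, and every other pair can walk in time at most $D(r,s)$.

For $0\leq\delta<1$, let $r(\delta)$ be the largest point of $P$ below $1-\delta$, and $s(\delta)$ the smallest point above $\delta$, both strictly. For these two points, all terms of $D$ other than $U$ are at most $\delta$. Let $\delta_0=1/(2-\lambda)$, so that $\delta_0=\lambda+(1-\lambda)(1-\delta_0)<1$, and put $r_0=r(\delta_0)$ and $s_0=s(\delta_0)$. Then $D(r_0,s_0)\leq\delta_0$.

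Now take any walkway of diameter $\delta\leq\delta_0$. Let $L$ be its length, and put $r=r(\delta)$ and $s=s(\delta)$. The pairs $(0,s)$, $(r,1)$ and $(0,1)$ must all ride it. Adding the travel times of the first two gives $2\delta\geq r+1-s+2\lambda L$, and the third gives $\delta\geq 1-(1-\lambda)L$. Eliminating $L$, we obtain
$$
\delta\geq U(r,s).
$$
If both $r\neq r_0$ and $s\neq s_0$, then $\delta<\delta_0$, $r\geq 1-\delta_0$ and $s\leq\delta_0$. The last two imply $U(r,s)\geq\delta_0>\delta$, a contradiction.

Suppose that $r=r_0$, and let $s_1$ be the smallest point of $P$ with $U(r_0,s_1)\leq s_1$. Since $U(r,s)\leq\delta<s$, we have $s_1\leq s$. Either $s_1=s$, or $U(r_0,s_1)\leq s_1\leq\delta$. In both cases $D(r_0,s_1)\leq\delta$. Symmetrically, if $s=s_0$ then $D(r_1,s_0)\leq\delta$, where $r_1$ is the largest point of $P$ with $U(r_1,s_0)\leq 1-r_1$.

The pairs $(r_0,s_1)$ and $(r_1,s_0)$ depend only on $P$ and $v$. The one with the smaller value of $D$ therefore gives an optimal walkway, and a constant number of scans of $P$ finds it.
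\qed\end{proof}

\end{document}
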